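\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Td}{\mathbb T^d}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\BB}{B^{\mathbf r}_{\mathbf p,\boldsymbol\theta}}
\newcommand{\HH}{H^{\mathbf r}_{\mathbf p}}
\newcommand{\WW}{W^{\mathbf r}_{\mathbf p}}

\title{Sampling recovery for anisotropic classes with different
metrics in different directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the recovery from point values, in $L_q(\Td)$, of
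anisotropic Sobolev, Nikol'skii and Besov classes whose smoothness
$r_j$ in the $j$th variable is measured in its own metric $L_{p_j}$.
Under the continuity condition $\sum_j1/(r_jp_j)<1$, we find the
exact order of the sampling numbers for every $1\le q\le\infty$,
including the logarithmic factor at the critical value of $q$.
Every point set of minimal order of dispersion attains this order.
Two familiar properties of classes with a single metric fail here.
Product grids, for which we also find the exact order, lose a power
of the number of nodes precisely when $\min_jp_j<q<\max_jp_j$.
Linear algorithms are optimal for non-critical $q$, but lose a power
of the logarithm at the critical value if the latter is at most $2$.
The proofs rest on a pointwise estimate of local polynomial
approximation that holds simultaneously for boxes of all shapes.
\end{abstract}

\section{Introduction}

How accurately can a function of several variables be restored from
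$N$ of its values? For a class $\F\subset C(\Td)$ and the error
measured in $L_q$, the answer is expressed by the sampling numbers
$g_N(\F,L_q)$, in which both the nodes and the reconstruction are
chosen optimally. If only linear reconstructions are allowed, one
obtains the linear sampling numbers $g_N^{\rm lin}(\F,L_q)$.

Suppose that $\F$ is a Sobolev, Nikol'skii or Besov class with
smoothness $r_j$ in the variable $x_j$, and that all $d$ smoothness
conditions refer to the same metric $L_p$. If
$r=(\sum_j1/r_j)^{-1}>1/p$, then
\begin{equation}\label{eq:classical}
g_N(\F,L_q)\asymp g_N^{\rm lin}(\F,L_q)\asymp N^{-r+(1/p-1/q)_+},
\end{equation}
and this order is attained by linear operators on product grids;
see \cite{Ku98}, \cite[Ch.~3]{T18}, \cite{NT06} and the survey
\cite{KU26}.

The embedding theory of Nikol'skii and his school covers more
general classes, in which every direction has its own metric
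\cite{N75,BIN}. A typical example is given by the conditions
\begin{equation}\label{eq:model}
\|\partial_j^{r_j}f\|_{p_j}\le1,\qquad j=1,\ldots,d.
\end{equation}
The role of $p$ is now played by the mean exponent defined by
\begin{equation}\label{eq:means}
\frac1r=\sum_{j=1}^d\frac1{r_j},\qquad
\lambda_j=\frac r{r_j},\qquad
\frac1p=\sum_{j=1}^d\frac{\lambda_j}{p_j},
\end{equation}
and the functions are again continuous if $r>1/p$. Such classes are
a standard model in nonparametric statistics, where rates of
estimation from noisy data are known \cite{KLP01,GL14}. The
Kolmogorov widths of the classes \eqref{eq:model} were recently
determined, apart from limiting cases, by Vasil'eva \cite{V24}.
For isotropic classes defined by conditions in two metrics, the
sampling numbers were found by Kolomoitsev \cite{K26}; there,
uniform grids and linear operators are still optimal.
To our knowledge, the order of the sampling numbers of anisotropic
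classes with different $p_j$ has remained unknown. One can embed
them into classes with a single metric and apply
\eqref{eq:classical}. This leads to product grids and, as we shall
see, never gives the right order when $\min_jp_j<q<\max_jp_j$.

In this paper, we solve this problem for all $r>1/p$ and
$1\le q\le\infty$. Let $\F$ be the Besov class $\BB$, where
$1\le p_j,\theta_j\le\infty$, or the Sobolev class $\WW$, where
$1<p_j\le\infty$. The Nikol'skii class $\HH$ corresponds to
$\theta_1=\cdots=\theta_d=\infty$. Our main result,
Theorem~\ref{thm:main}, states that
\[
g_N(\F,L_q)\asymp
\begin{cases}
N^{-r},& q<p,\\[1mm]
N^{-r}(\log N)^{\gamma},& q=p,\\[1mm]
N^{-r+1/p-1/q},& q>p,
\end{cases}
\]
where
\begin{equation}\label{eq:gamma}
\gamma=\bigg(\sum_{j:\,p_j\ne p}\lambda_j
\Big(\frac1p-\frac1{\theta_j}\Big)\bigg)_+
\quad\text{for }\BB,
\qquad
\gamma=0\quad\text{for }\WW.
\end{equation}
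One set of nodes, for instance a Halton--Hammersley set, is optimal
for all values of the parameters.

The power of $N$ is the same as in \eqref{eq:classical}, but the
optimal methods are different. In Theorem~\ref{thm:grid}, we find
the exact order of recovery from product grids. It is worse by a
power of $N$ if and only if $\min_jp_j<q<\max_jp_j$. In
Theorem~\ref{thm:linear}, we show that linear operators on suitable
sparse grids are optimal for $q\ne p$. If $q=p\le2$ and the $p_j$ are
not all equal, then every linear method loses at least the factor
$(\log N)^r$. For example, for the Sobolev class on $\mathbb T^2$
with $\|f_{xx}\|_{4/3}\le1$ and $\|f_{yy}\|_4\le1$, the optimal
errors in $L_2$ are of order
\[
N^{-1},\qquad N^{-1}\log N,\qquad N^{-8/9}
\]
for arbitrary methods, linear methods, and methods on product grids,
respectively. Similar effects are known for classes of convex
functions \cite{BCD26}, and nonlinear methods are known to
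outperform linear ones for dominating mixed smoothness
\cite{JUV23}. Here they occur for classes defined by pure partial
derivatives alone. For $q=p$, we determine the \emph{linear}
sampling numbers only in part; see Remark~\ref{rem:open}.

The reason for these effects is that the shape of the box on which a
function is best approximated by polynomials depends on the local
size of the function. We therefore estimate the error of local
approximation on a box of arbitrary shape by a sum of $d$
functions, the $j$th of which is controlled in $L_{p_j}$. A set of
small dispersion meets boxes of all shapes, so that the shape can be
chosen separately on each level set. The lower bounds use sums of
localized functions whose height, shape and number vary together.

Several ingredients come from earlier work. The estimation of local
oscillations by applying different metrics to different frequency
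components, and the use of multilevel sums of localized functions,
are found for isotropic classes in
\cite[Lemma~2.2, Theorem~3.1 and Lemma~4.2]{K26}. Bounding a
function with many zeros by local polynomial approximation is a
standard device \cite{NWW05}. Temlyakov \cite{T18b,T23} used sets of
small dispersion to treat all anisotropies at once in a single
metric, and windows whose shape depends on the point are used in
\cite{KLP01,GL14}. The balancing of majorants in
Proposition~\ref{prop:vanishing} is in the spirit of Kolyada's
approach to embedding theorems \cite{Kol07}.

Section~2 fixes the notation and collects estimates for local
averages. Section~3 is devoted to local polynomial approximation and
to functions that vanish on sets of small dispersion. In Section~4,
we construct the test functions for the lower bounds, and in
Section~5 the linear operators. The main theorems are stated and
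proved in Section~6.

\section{Preliminaries}\label{sec:prelim}

Let $d\ge2$. Functions on $\Td$ are regarded as $1$-periodic
functions on $\R^d$, and all boxes have sides parallel to the axes.
For $k\in\R^d$, we write $|k|=k_1+\cdots+k_d$. Inequalities between
vectors are coordinatewise, $e_j$ are the unit vectors, and
$\mathbf1=(1,\ldots,1)$. The constants in $\lesssim$ and $\asymp$,
as well as $c,C>0$, depend only on $d$, $q$ and the parameters of the
class. The number $N$ is always assumed to be sufficiently large.

Given $r_1,\ldots,r_d>0$, fix an integer $m>\max_jr_j+2$ and let
\[
\omega_j(f,\delta)_u=\sup_{|\tau|\le\delta}\|\Delta^m_{\tau e_j}f\|_u
\]
be the partial modulus of smoothness of order $m$. Put
\[
a_j(\nu)=2^{r_j\nu}\omega_j(f,2^{-\nu})_{p_j},\qquad\nu\in\N_0.
\]
For $1\le p_j,\theta_j\le\infty$, we define
\[
\BB=\{f\in C(\Td):\ \|f\|_{p_j}\le1,\ \|a_j\|_{\ell_{\theta_j}}\le1,
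\ j=1,\ldots,d\}
\]
and write $\HH$ if all $\theta_j=\infty$. Moduli of any other order
greater than $r_j$ give an equivalent norm. For $1<p_j\le\infty$, let
\[
\WW=\{f\in C(\Td):\ \|f\|_{p_j}\le1,\ \|\partial_j^{r_j}f\|_{p_j}\le1,
\ j=1,\ldots,d\},
\]
where $\partial_j^{r_j}$ is the Weyl derivative in $x_j$, with symbol
$(2\pi i\xi_j)^{r_j}$. The letter $\F$ stands for $\BB$ or $\WW$, and
$\gamma$ is given by \eqref{eq:gamma}. The usual inclusions, applied
in each variable, yield
\begin{equation}\label{eq:inclusions}
cB^{\mathbf r}_{\mathbf p,\mathbf1}\subset\F\subset C\HH.
\end{equation}

With $r$, $\lambda$ and $p$ as in \eqref{eq:means}, we assume from
now on that
\[
\kappa:=r-1/p>0,
\]
and we set
\[
\alpha=r-\Big(\frac1p-\frac1q\Big)_+=\min\Big\{r,\kappa+\frac1q\Big\},
\qquad
\sigma_j=\frac{\kappa+1/p_j}{r_j},
\qquad
J=\{j:p_j\ne p\}.
\]
The vectors $\lambda$ and $\sigma$ have positive coordinates,
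$|\lambda|=|\sigma|=1$, and $\sigma_j\ne\lambda_j$ exactly for
$j\in J$. If $J\ne\emptyset$, then $1<p<\infty$. The relevant shapes
of boxes will be described by the vectors
\[
l(n,t)=(n-t)\lambda+t\sigma,
\]
which satisfy
\begin{equation}\label{eq:balance}
|l(n,t)|=n,\qquad
r_jl_j(n,t)-\frac t{p_j}=rn-\frac tp,\qquad j=1,\ldots,d.
\end{equation}
For $0\le t\le n$, we have $l_j(n,t)\ge cn$.

Finally, we fix numbers $1\le u_j<\infty$ such that $u_j=1$ if
$p_j=1$, $u_j<p_j$ if $p_j>1$, and $1/u_j<1/p_j+\kappa/2$. Then
\begin{equation}\label{eq:uj}
r_j\sigma_j-\frac1{u_j}>\frac\kappa2,
\qquad
\sum_{j=1}^d\frac{\lambda_j}{u_j}<r.
\end{equation}

\subsection{De la Vall\'ee Poussin means}

Let $v\in C^\infty(\R)$ be even, with $v=1$ on $[-1,1]$ and $v=0$
outside $(-2,2)$. For real $k\ge0$, let $V_k^j$ be the Fourier
multiplier with symbol $v(2^{-k}\xi_j)$. For $k\in[0,\infty)^d$ and
$\nu\in\N_0^d$, put
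\[
V_k=\prod_{j=1}^dV^j_{k_j},\qquad
\delta_\nu=\prod_{j=1}^d(V^j_{\nu_j}-V^j_{\nu_j-1}),
\qquad\text{where }V^j_{-1}=0.
\]
For real $k\ge0$, we also set
\[
D_{j,k}f=|V^j_{k+\sigma_j}f-V^j_kf|+2^{-mk}|\partial_j^mV^j_kf|.
\]
The Jackson and Nikol'skii--Stechkin inequalities in the variable
$x_j$ (see \cite{N75,DL93}) give
\begin{equation}\label{eq:jackson}
\|f-V_k^jf\|_u+\|D_{j,k}f\|_u\lesssim\omega_j(f,2^{-k})_u,
\qquad1\le u\le\infty.
\end{equation}
In particular,
\begin{equation}\label{eq:blocks}
\|\delta_\nu f\|_{p_j}\lesssim2^{-r_j\nu_j},
\qquad f\in\HH,\quad j=1,\ldots,d.
\end{equation}

\subsection{Local averages}

For $l\in[0,\infty)^d$ and $1\le u<\infty$, let
\[
R(x,l)=\prod_{j=1}^d[x_j-2^{-l_j},x_j+2^{-l_j}],
\qquad
\Phi_l(y)=\prod_{j=1}^d\frac{2^{l_j}}{(1+2^{l_j}|y_j|)^2},
\]
and
\[
A_{l,u}h(x)=\Big(\int_{\R^d}|h(x-y)|^u\Phi_l(y)\,dy\Big)^{1/u}.
\]
We denote by $M$ the composition of the Hardy--Littlewood maximal
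operators in the $d$ variables, and put $M_uh=(M|h|^u)^{1/u}$. The
operator $M_u$ is bounded on $L_w$ for $u<w\le\infty$.

\begin{lemma}\label{lem:averages}
Let $1\le u\le w\le\infty$ and $u<\infty$. Then
\begin{equation}\label{eq:A}
\|A_{l,u}h\|_w\lesssim\|h\|_w,\qquad
\sup_xA_{l,u}h(x)\lesssim2^{|l|/w}\|h\|_w,\qquad
A_{l,u}h\lesssim M_uh.
\end{equation}
Moreover, for $k\ge l$,
\begin{equation}\label{eq:local-sup}
\sup_{y\in R(x,l)}|V_kh(y)|\lesssim2^{(|k|-|l|)/u}A_{l,u}h(x).
\end{equation}
\end{lemma}

\begin{proof}
Since $\int\Phi_l=2^d$, H\"older's inequality gives
$A_{l,u}h\lesssim A_{l,w}h$ for $w<\infty$, and
$A_{l,u}h\lesssim\|h\|_\infty$. The first estimate now follows by
integration, and the second from the bound $C2^{|l|}$ for the
periodization of $\Phi_l$. The third holds because each factor of
$\Phi_l$ is even, decreasing on $[0,\infty)$ and has integral $2$.

The kernel of $V_k$ on $\R^d$ is bounded by $C\Phi_k$, whence
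$|V_kh(y)|\lesssim A_{k,u}h(y)$. It remains to note that
\[
\Phi_k(y-z)\le2^{|k|-|l|}\Phi_l(y-z)\le4^d2^{|k|-|l|}\Phi_l(x-z)
\]
for $y\in R(x,l)$ and $z\in\R^d$.
\end{proof}

\begin{lemma}\label{lem:sobolev}
Let $f\in\WW$ and $h_j=M(|f|+|\partial_j^{r_j}f|)$. Then, almost
everywhere,
\[
D_{j,k}f\lesssim2^{-r_jk}h_j,\qquad
|\delta_\nu f|\lesssim2^{-r_j\nu_j}h_j,\qquad
M_{u_j}h_j\lesssim G^{1/p_j},
\]
where the function $G\ge1$ does not depend on $j$ and
$\|G\|_1\lesssim1$.
\end{lemma}

\begin{proof}
The functions
\[
\frac{v(2^{-\sigma_j}\xi)-v(\xi)}{(2\pi i\xi)^{r_j}},\qquad
\frac{(2\pi i\xi)^mv(\xi)}{(2\pi i\xi)^{r_j}},\qquad
\frac{v(\xi)-v(2\xi)}{(2\pi i\xi)^{r_j}}
\]
are compactly supported and belong to $C^2(\R)$, since $m>r_j+2$.
Their inverse Fourier transforms are thus $O((1+|y|)^{-2})$, and the
first two estimates follow by dilation. For $\nu_j=0$, we simply use
$|\delta_\nu f|\lesssim Mf$. Since $u_j<p_j$, we have
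$\|M_{u_j}h_j\|_{p_j}\lesssim1$, and we can take
$G=1+\sum_{j:\,p_j<\infty}(M_{u_j}h_j)^{p_j}$.
\end{proof}

\section{Local polynomial approximation in different metrics}
\label{sec:local}

Let $\mathcal P$ be the space of algebraic polynomials of degree less
than $m$ in each variable, and let
\[
E_l(f,x)=\inf_{P\in\mathcal P}\|f-P\|_{C(R(x,l))}.
\]
The following theorem splits this error into $d$ parts, each
involving the smoothness in one direction only. It is essential that
the constant does not depend on the shape of the box.

\begin{theorem}\label{thm:local}
For $f\in C(\Td)$, $l\in[0,\infty)^d$ and $x\in\R^d$,
\[
E_l(f,x)\lesssim\sum_{j=1}^dF_{j,l}(x),
\qquad\text{where}\quad
F_{j,l}=\sum_{i=0}^\infty2^{i/u_j}A_{l,u_j}(D_{j,l_j+i\sigma_j}f).
\]
\end{theorem}

\begin{proof}
Write $R=R(x,l)$. Since all $\sigma_j$ are positive, we have the
uniformly convergent expansion
\[
f=V_lf+\sum_{i=0}^\infty(V_{l+(i+1)\sigma}f-V_{l+i\sigma}f).
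\]
Changing one coordinate at a time, we obtain
\[
V_{l+(i+1)\sigma}f-V_{l+i\sigma}f
=\sum_{j=1}^dV_{k(i,j)}
\big(V^j_{l_j+(i+1)\sigma_j}f-V^j_{l_j+i\sigma_j}f\big).
\]
Here the $b$th coordinate of $k(i,j)$ equals $l_b+(i+1)\sigma_b$ for
$b<j$, $l_j+(i+1)\sigma_j+1$ for $b=j$, and $l_b+i\sigma_b$ for
$b>j$. Thus $k(i,j)\ge l$ and $|k(i,j)|-|l|\le i+2$. By
\eqref{eq:local-sup} with $u=u_j$, the $j$th summand is bounded on
$R$ by $C2^{i/u_j}A_{l,u_j}(D_{j,l_j+i\sigma_j}f)(x)$.

To approximate $V_lf$, let $I_j$ be the Lagrange interpolation
operator in the $j$th variable at $m$ equidistant points of the
$j$th side of $R$. The identity
$I-I_1\cdots I_d=\sum_jI_1\cdots I_{j-1}(I-I_j)$ gives
\[
E_l(V_lf,x)\lesssim\sum_{j=1}^d2^{-ml_j}\|\partial_j^mV_lf\|_{C(R)}.
\]
Since $\partial_j^mV_lf=V_{l+e_j}\partial_j^mV^j_{l_j}f$, estimate
\eqref{eq:local-sup} bounds the $j$th term by
$CA_{l,u_j}(D_{j,l_j}f)(x)$. Summing these bounds, we obtain the
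assertion.
\end{proof}

\begin{corollary}\label{cor:F}
Let $f\in\F$ and $l\in[0,\infty)^d$.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item We have
\[
\|F_{j,l}\|_{p_j}+2^{-|l|/p_j}\|F_{j,l}\|_\infty
\lesssim2^{-r_jl_j}\sum_{i=0}^\infty2^{-\kappa i/2}
a_j(\lfloor l_j+i\sigma_j\rfloor)
\lesssim2^{-r_jl_j}.
\]
\item If $p_j>1$, then $F_{j,l}\lesssim\widetilde F_{j,l_j}$, where
$\widetilde F_{j,l_j}$ does not depend on the other coordinates of
$l$ and $\|\widetilde F_{j,l_j}\|_{p_j}\lesssim2^{-r_jl_j}$.
\item If $f\in\WW$, then $F_{j,l}\lesssim2^{-r_jl_j}G^{1/p_j}$
outside a null set that does not depend on $l$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from \eqref{eq:A}, \eqref{eq:jackson},
\eqref{eq:uj} and \eqref{eq:inclusions}. For (ii), replace
$A_{l,u_j}$ by $M_{u_j}$ in the definition of $F_{j,l}$. In case
(iii), Lemma~\ref{lem:sobolev}, \eqref{eq:A} and \eqref{eq:uj} give
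$F_{j,l}\lesssim2^{-r_jl_j}M_{u_j}h_j$ at every point, and
$M_{u_j}h_j\lesssim G^{1/p_j}$ almost everywhere.
\end{proof}

\subsection{Functions that vanish at the nodes}

Put $\varepsilon_0=1/(2dm^2)$. We call $l\in[0,\infty)^d$
\emph{admissible} for a finite set $X\subset\Td$ if every closed box
with sides $\varepsilon_02^{-l_1},\ldots,\varepsilon_02^{-l_d}$ meets
$X+\Z^d$.

The dispersion of $X\subset[0,1]^d$ is the supremum of the volumes of
the boxes in $[0,1]^d$ that contain no point of $X$. For each $N$,
there are sets of $N$ points, such as the Halton--Hammersley sets,
with dispersion at most $C(d)/N$; see \cite{RT96}. A box with sides
at most $1$ contains a box of at least $2^{-d}$ times its volume that
lies in a single unit cell. Hence, for such sets, there is an integer
$n$ such that
\begin{equation}\label{eq:net}
2^n\asymp N
\quad\text{and every }l\in[0,\infty)^d\text{ with }|l|=n
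\text{ is admissible}.
\end{equation}

\begin{lemma}\label{lem:norming}
If $f\in C(\Td)$ vanishes on $X$ and $l$ is admissible for $X$, then
\begin{equation}\label{eq:pointwise}
|f(x)|\lesssim\sum_{j=1}^dF_{j,l}(x),\qquad x\in\Td.
\end{equation}
\end{lemma}

\begin{proof}
Let $R=R(x,l)$ and $P\in\mathcal P$. A point at which $|P|$ attains
its maximum on $R$ lies in a box $R'\subset R$ with sides
$\varepsilon_02^{-l_j}$, and $R'$ contains a zero $\xi$ of $f$. By
Markov's inequality
$\|\partial_jP\|_{C(R)}\le m^22^{l_j}\|P\|_{C(R)}$, we get
\[
\|P\|_{C(R)}\le2|P(\xi)|\le2\|f-P\|_{C(R)}.
\]
Thus $|f(x)|\le3E_l(f,x)$, and Theorem~\ref{thm:local} applies.
\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $X$ satisfy \eqref{eq:net}, and let $f\in\F$ vanish on $X$. Then
\[
\|f\|_q\lesssim2^{-\alpha n}\quad\text{for }q\ne p,
\qquad
\|f\|_p\lesssim2^{-rn}n^\gamma.
\]
\end{proposition}

\begin{proof}
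Taking $l=n\sigma$ in \eqref{eq:pointwise} and using
Corollary~\ref{cor:F}(i), we find
\begin{equation}\label{eq:sup}
\|f\|_\infty\lesssim2^{-\kappa n}.
\end{equation}
Let $h^*$ denote the non-increasing rearrangement of $h$. By
Chebyshev's inequality,
\begin{equation}\label{eq:rearr}
|h|\lesssim\sum_jF_{j,l}
\quad\Longrightarrow\quad
h^*(2^{-t})\lesssim\sum_j2^{t/p_j}\|F_{j,l}\|_{p_j},\qquad t\ge0,
\end{equation}
where both sums run over the same set of indices.

\smallskip
\noindent\textit{The case $q\ne p$.}
For $0\le t\le n$, we apply \eqref{eq:pointwise} and \eqref{eq:rearr}
with $l=l(n,t)$. By \eqref{eq:balance}, this gives
$f^*(2^{-t})\lesssim2^{t/p-rn}$. Hence, for $q<\infty$,
\[
\|f\|_q^q\lesssim\int_0^n2^{q(t/p-rn)-t}\,dt+2^{-n}\|f\|_\infty^q
\lesssim2^{-\alpha qn}.
\]
For $q=\infty$, the assertion is \eqref{eq:sup}.

If $q=p$ and $J=\emptyset$, it suffices to take $l=n\lambda$ in
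\eqref{eq:pointwise}. From now on, $q=p$ and $J\ne\emptyset$, so that
$1<p<\infty$.

\smallskip
\noindent\textit{The case $q=p$ for $\WW$.}
Given $x$, put $t=\log_2G(x)\ge0$. If $t\le n$, we use
\eqref{eq:pointwise} with $l=l(n,t)$. Corollary~\ref{cor:F}(iii) and
\eqref{eq:balance} yield
\[
|f(x)|\lesssim2^{-rn}G(x)^{1/p}
\]
for almost every such $x$. If $t>n$, the same bound follows from
\eqref{eq:sup}. Integration gives $\|f\|_p\lesssim2^{-rn}$.

\smallskip
\noindent\textit{The case $q=p$ for $\BB$.}
Let $\Lambda=\sum_{j\in J}\lambda_j$, and note that
$\sum_{j\in J}\lambda_j/p_j=\Lambda/p$. We freeze the coordinates
outside $J$ by setting
\[
l_j=\lambda_jn-\frac{\gamma}{r_j}\log_2n\quad(j\notin J),
\qquad
n_1=n-\sum_{j\notin J}l_j
=\Lambda n+\frac{(1-\Lambda)\gamma}r\log_2n.
\]
For $j\in J$, we introduce the majorants
\[
b_j(k)=\frac1n+\sum_{\nu=0}^\infty2^{-\varepsilon|k-\nu|}a_j(\nu),
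\qquad\beta_j(k)=\log_2b_j(k),\qquad k\in\R,
\]
where $0<\varepsilon\le\frac14\min\{\kappa,r_1,\ldots,r_d\}$ will be
chosen below, depending only on $\mathbf r$ and $\mathbf p$. The
function $\beta_j$ is Lipschitz with constant $\varepsilon$, and
\[
1/n\le b_j\lesssim1,\qquad\|b_j\|_{L_{\theta_j}[0,n]}\lesssim1.
\]
Since
$a_j(\lfloor k+i\sigma_j\rfloor)\le2^{\varepsilon(i+1)}b_j(k)$ for
$k\ge0$, Corollary~\ref{cor:F}(i) gives
\begin{equation}\label{eq:F-major}
\|F_{j,l}\|_{p_j}\lesssim2^{-r_jl_j+\beta_j(l_j)},\qquad j\in J.
\end{equation}

Each function $k\mapsto r_jk-\beta_j(k)$ is an increasing
homeomorphism of $\R$. Therefore, for every $t\in[0,n]$, there are
unique numbers $y(t)$ and $l_j(t)$, $j\in J$, such that
\begin{equation}\label{eq:equilibrium}
\frac t{p_j}-r_jl_j(t)+\beta_j(l_j(t))=y(t)\quad(j\in J),
\qquad\sum_{j\in J}l_j(t)=n_1.
\end{equation}
Put $\beta(t)=\Lambda^{-1}\sum_{j\in J}\lambda_j\beta_j(l_j(t))$.
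Averaging \eqref{eq:equilibrium} with the weights
$\lambda_j/\Lambda$, we obtain
\begin{equation}\label{eq:solution}
\begin{aligned}
y(t)&=\frac tp-\frac{rn_1}\Lambda+\beta(t),\\
r_jl_j(t)&=t\Big(\frac1{p_j}-\frac1p\Big)+\frac{rn_1}\Lambda
+\beta_j(l_j(t))-\beta(t).
\end{aligned}
\end{equation}
In particular, $l_j(t)=l_j(n,t)+O(\log n)$. For large $n$, the vector
formed by these numbers and the frozen coordinates thus has
non-negative coordinates with sum $n$. It is therefore admissible,
and $l_j(t)\in[0,n]$.

For $t,t'\in[0,n]$, let $\delta=\max_{j\in J}|l_j(t)-l_j(t')|$. By
\eqref{eq:solution},
\[
\Big|r_j\big(l_j(t)-l_j(t')\big)
-(t-t')\Big(\frac1{p_j}-\frac1p\Big)\Big|\le2\varepsilon\delta.
\]
This shows first that $\delta\le2|t-t'|/\min_jr_j$. Since $p_j\ne p$,
it then shows that $|l_j(t)-l_j(t')|\asymp|t-t'|$ for all $j\in J$,
once $\varepsilon$ is small enough. A change of variable gives
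$\|b_j(l_j(\cdot))\|_{L_{\theta_j}[0,n]}\lesssim1$. By H\"older's
inequality,
\[
\|2^\beta\|_{L_\vartheta[0,n]}\lesssim1,
\qquad\text{where}\quad
\frac1\vartheta=\frac1\Lambda\sum_{j\in J}\frac{\lambda_j}{\theta_j}.
\]
As we also have $2^\beta\lesssim1$, it follows that
\begin{equation}\label{eq:beta}
\|2^\beta\|_{L_p[0,n]}\lesssim n^{(1/p-1/\vartheta)_+}
=n^{\gamma/\Lambda}.
\end{equation}

Now let $\widetilde F=C\sum_{j\notin J}\widetilde F_{j,l_j}$ with a
sufficiently large $C$, and $h=(|f|-\widetilde F)_+$. These functions
do not depend on $t$. By Corollary~\ref{cor:F}(ii), we have
$\|\widetilde F\|_p\lesssim2^{-rn}n^\gamma$, and \eqref{eq:pointwise}
gives $h\lesssim\sum_{j\in J}F_{j,l}$ for each of the admissible
vectors constructed above. Hence \eqref{eq:rearr}, \eqref{eq:F-major}
and \eqref{eq:equilibrium} imply $h^*(2^{-t})\lesssim2^{y(t)}$ for
$0\le t\le n$. Using \eqref{eq:sup}, \eqref{eq:solution} and
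\eqref{eq:beta}, we conclude that
\[
\|h\|_p\lesssim2^{-rn_1/\Lambda}\|2^\beta\|_{L_p[0,n]}
+2^{-n/p}\|f\|_\infty
\lesssim2^{-rn}n^{-(1-\Lambda)\gamma/\Lambda}n^{\gamma/\Lambda}+2^{-rn}
\lesssim2^{-rn}n^\gamma.
\]
Since $|f|\le h+\widetilde F$, the proof is complete.
\end{proof}

\section{Localized functions of varying shape}\label{sec:bumps}

Fix a non-zero real function $\psi\in C^m(\R)$ supported in $[0,1]$.
For $k\in\N_0^d$, let $\mathcal D_k$ be the partition of $[0,1)^d$
into the boxes $R=\prod_j2^{-k_j}[\nu_j,\nu_j+1)$. We write $\psi_R$
for the periodization of $\prod_j\psi(2^{k_j}x_j-\nu_j)$.

For the class $\BB$, put $\bar\theta_j=\theta_j$ if $j\in J$ and
$\bar\theta_j=p$ otherwise, and let
$1/\bar\theta=\sum_j\lambda_j/\bar\theta_j$. Then
$\gamma=(1/p-1/\bar\theta)_+$. Given integers $1\le s\le n$, we
consider vectors $k(t)\in\N_0^d$ such that
\begin{equation}\label{eq:shapes}
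|k_j(t)-l_j(n,t)-z_j|\le1,
\qquad\text{where}\quad
z_j=\frac{\log_2s}{r_j}\Big(\frac1{\bar\theta}-\frac1{\bar\theta_j}\Big).
\end{equation}
We have $\sum_jz_j=0$ and $z_j=O(\log n)$. Thus, for large $n$ and
$1\le t\le n$, rounding the coordinates of $l(n,t)+z$ up or down
produces such a vector with the additional property $|k(t)|=n$.

\begin{lemma}\label{lem:bumps}
Let $S\subset\{1,\ldots,n\}$ have $s$ elements, where $s=1$ or
$p<\infty$. For $t\in S$, let $k(t)$ satisfy \eqref{eq:shapes}, and
let $f_t=\sum\pm\psi_R$, where the sum runs over distinct boxes
$R\in\mathcal D_{k(t)}$ of total measure at most $2^{-t}$. Then
\begin{equation}\label{eq:test}
f=2^{-rn}s^{-1/\bar\theta}\sum_{t\in S}2^{t/p}f_t
\end{equation}
belongs to $C\BB$. If $s=1$, then $f\in C\F$ for each of the classes
$\F$.
\end{lemma}

\begin{proof}
For every $\tau$ and $j$,
\begin{equation}\label{eq:difference}
|\Delta^m_{\tau e_j}f_t|\lesssim
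\min\{1,(2^{k_j(t)}|\tau|)^m\}\,\chi_{\Omega_t},
\end{equation}
where the set $\Omega_t$ depends on $\tau$ and $j$ and has measure at
most $(m+1)2^{-t}$. By \eqref{eq:balance} and \eqref{eq:shapes},
\begin{equation}\label{eq:amplitude}
2^{-rn}s^{-1/\bar\theta}\,2^{t/p-t/p_j}
\asymp s^{-1/\bar\theta_j}\,2^{-r_jk_j(t)}.
\end{equation}

Let $j\in J$. Since $m>r_j$, these relations give
\[
2^{r_j\nu}\omega_j(f,2^{-\nu})_{p_j}
\lesssim s^{-1/\theta_j}\sum_{t\in S}2^{-c|\nu-k_j(t)|}.
\]
As $\sigma_j\ne\lambda_j$, the map $t\mapsto k_j(t)$ takes each value
a bounded number of times. By Young's inequality, the right-hand side
has bounded $\ell_{\theta_j}$-norm in $\nu$. For the same reason,
$\|f\|_{p_j}\lesssim\sum_t2^{-r_jk_j(t)}\lesssim1$.

Let $j\notin J$. Then $p_j=\bar\theta_j=p$ and $|k_j(t)-k^0|\le1$,
where $k^0=\lambda_jn+z_j$. If $p<\infty$, a sum of distinct terms of
the progression $2^{t/p}$ is comparable to its largest term, so that
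\[
\Big\|\sum_{t\in S}2^{t/p}\chi_{\Omega_t}\Big\|_p
\lesssim\Big\|\max_{t\in S}2^{t/p}\chi_{\Omega_t}\Big\|_p
\lesssim s^{1/p}.
\]
For $s=1$, this also holds with $p=\infty$. Together with
\eqref{eq:difference} and \eqref{eq:amplitude}, it yields
$2^{r_j\nu}\omega_j(f,2^{-\nu})_p\lesssim2^{-c|\nu-k^0|}$. In the same
way, $\|f\|_p\lesssim2^{-r_jk^0}\lesssim1$.

For $s=1$, the construction does not depend on $\boldsymbol\theta$,
and the last assertion follows from \eqref{eq:inclusions}.
\end{proof}

We next show that a subspace needs dimension of order $n2^n$ in order
to approximate all these functions. We pair a random element with a
projection of its dual element. This method is known from lower
bounds for widths of finite-dimensional sets; cf.\ \cite{MR25}. We
shall use Rosenthal's inequality \cite{R70}: for independent
symmetric random variables $Z_i$ and $2\le w<\infty$,
\begin{equation}\label{eq:rosenthal}
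\mathbb E\Big|\sum_iZ_i\Big|^w\le
C(w)\Big(\Big(\sum_i\mathbb E|Z_i|^2\Big)^{w/2}
+\sum_i\mathbb E|Z_i|^w\Big).
\end{equation}

\begin{proposition}\label{prop:subspace}
Let $J\ne\emptyset$ and $p\le2$. For every subspace $Y\subset L_p$ of
dimension at most $N$,
\[
\sup_{f\in\F}\operatorname{dist}(f,Y)_p
\gtrsim N^{-r}(\log N)^{r+\gamma}.
\]
\end{proposition}

\begin{proof}
Let $w\in[2,\infty)$ be the exponent conjugate to $p$. Take a real
orthonormal wavelet $\psi_0\in C^m(\R)$ supported in $[0,2^b]$ for
some $b\in\N$. It generates an unconditional basis of $L_w(\R)$; see
\cite[Chs.~6, 7 and~9]{D92}. We use $\psi(x)=2^{b/2}\psi_0(2^bx)$, so
that the functions $2^{k/2}\psi(2^kx-\nu)$ belong to this basis.

Fix $j_0\in J$ and an integer $L>2/|\sigma_{j_0}-\lambda_{j_0}|$. Let
$\mathcal T$ be the set of multiples of $L$ in $[n/2,n]$, and let
$T\asymp n$ be its cardinality. We choose the least $n$ with
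$T2^n\ge4N$; then $2^n\asymp N/\log N$. Put $s=1$ if $\gamma=0$, and
$s=\lfloor T/2\rfloor$ otherwise. For $t\in\mathcal T$, fix $k(t)$
satisfying \eqref{eq:shapes} and $|k(t)|=n$.

The numbers $k_{j_0}(t)$ are distinct. Hence the functions
$2^{n/2}\psi_R$, where $R\in\mathcal D_{k(t)}$ and $t\in\mathcal T$,
form an orthonormal basis of a space $E$ of dimension $T2^n$. Write
$h\in E$ as $\sum_th_t$, according to the value of $t$. The supports
of the basis functions with the same $t$ do not overlap, so
$\|h_t\|_u\lesssim2^{n(1/2-1/u)}\|h_t\|_2$ for $2\le u\le\infty$.
Unconditionality in the variable $x_{j_0}$, together with the
inequalities of Khintchine and Minkowski, gives
$\|h\|_w^2\lesssim\sum_t\|h_t\|_w^2$. Consequently,
\begin{equation}\label{eq:E}
\|h\|_w\lesssim2^{n(1/2-1/w)}\|h\|_2,
\qquad
\|h\|_\infty\lesssim(T2^n)^{1/2}\|h\|_2,
\qquad h\in E.
\end{equation}

Let $\Pi$ be the orthogonal projection of $E$ onto the subspace of
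those $h$ for which $\langle y,h\rangle=0$ for all $y\in Y$. This
subspace has codimension at most $N$. The numbers
\[
\pi_t=\sum_{R\in\mathcal D_{k(t)}}\langle\psi_R,\Pi\psi_R\rangle\in[0,1]
\]
satisfy $\sum_t\pi_t=2^{-n}\operatorname{tr}\Pi\ge3T/4$. Thus
$\pi_t\ge1/2$ for at least $T/2$ values of $t$. Let $S$ consist of
$s$ such values.

For $t\in S$, split $\mathcal D_{k(t)}$ into $2^{n-t}$ groups of
$2^t$ boxes. From each group, select one box uniformly at random and
give it a random sign, all choices being independent. Let $f_t$ be
the corresponding sum of the functions $\pm\psi_R$, and put
\[
\varphi=\sum_{t\in S}2^{t/p}f_t,\qquad
h=\Pi\sum_{t\in S}2^{t/w}f_t.
\]
The independence of the signs gives
\begin{equation}\label{eq:pairing}
\mathbb E\langle\varphi,h\rangle=\sum_{t\in S}\pi_t\ge s/2.
\end{equation}

We claim that $\mathbb E\|h\|_w^w\lesssim s$. For $w=2$, this follows
from orthogonality. For $w>2$, inequality \eqref{eq:rosenthal} yields
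\[
\mathbb E|h(x)|^w\lesssim
\Big(\sum_{t\in S}2^{-t(1-2/w)}
\sum_{R\in\mathcal D_{k(t)}}|\Pi\psi_R(x)|^2\Big)^{w/2}
+\sum_{t\in S}\sum_{R\in\mathcal D_{k(t)}}|\Pi\psi_R(x)|^w.
\]
The sum of $2^n|\Pi\psi_R(x)|^2$ over all basis functions is the
squared norm of the functional $\phi\mapsto\Pi\phi(x)$ on $E$. By
\eqref{eq:E}, it is $O(T2^n)$. Since $t\ge n/2$, the first term above
is at most $C(T2^{-(1-2/w)n/2})^{w/2}\lesssim1$. Again by
\eqref{eq:E}, we have $\|\Pi\psi_R\|_w^w\lesssim2^{-n}$, so the
integral of the second term is $O(s)$. This proves the claim.

For every realization,
$|\langle\varphi,h\rangle|\le\operatorname{dist}(\varphi,Y)_p\|h\|_w$.
By \eqref{eq:pairing} and the claim, some realization satisfies
$\operatorname{dist}(\varphi,Y)_p\gtrsim s^{1/p}$.
Lemma~\ref{lem:bumps} now gives
\[
\sup_{f\in\F}\operatorname{dist}(f,Y)_p
\gtrsim2^{-rn}s^{1/p-1/\bar\theta}
\asymp2^{-rn}n^\gamma\asymp N^{-r}(\log N)^{r+\gamma}.
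\qedhere
\]
\end{proof}

\section{Linear operators on sparse grids}\label{sec:operators}

We use the Smolyak construction with an index set adapted to the
class; see \cite{BDSU16,DTU18} for this technique. For $k\in\N_0$,
consider the univariate operators
\[
Q_kh(x)=\frac14\sum_{\nu\in\Z}h(2^{-k-2}\nu)\,\check v(2^kx-\nu/4),
\qquad Q_{-1}=0,
\]
where $\check v$ is the inverse Fourier transform of $v$. They are
uniformly bounded on $C(\mathbb T)$. By the Poisson summation
formula, $Q_kh$ is a trigonometric polynomial of degree at most
$2^{k+1}$, and $Q_k$ reproduces the trigonometric polynomials of
degree at most $2^k$. For $k\in\N_0^d$, let
\[
U_k=\bigotimes_{j=1}^d(Q_{k_j}-Q_{k_j-1}).
\]
This operator uses $O(2^{|k|})$ function values. For $f\in C(\Td)$,
the cubic partial sums of $\sum_kU_kf$ and of $\sum_\nu\delta_\nu f$
converge uniformly to $f$.

We shall vary the weights $\lambda_j$ slightly. For $\eta>0$, put
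\[
\mathcal M=\{\lambda+\eta(e_i-e_j):1\le i,j\le d\},
\qquad
\frac1{p(\mu)}=\sum_j\frac{\mu_j}{p_j},
\qquad
\frac1{u(\mu)}=\sum_j\frac{\mu_j}{u_j}.
\]
In view of \eqref{eq:uj}, we can fix $\eta$ so small that
\begin{equation}\label{eq:mu}
\mu_jr_j>1/u(\mu)>0,\qquad\mu\in\mathcal M,\quad j=1,\ldots,d.
\end{equation}
If $q\ne p$, we also require that all $p(\mu)$ lie on the same side
of $q$ as $p$.

\begin{lemma}\label{lem:U}
Let $\mu\in\mathcal M$ and $k\in\N_0^d$. Then
\begin{align}
\|U_kf\|_{p(\mu)}&\lesssim2^{-\sum_j\mu_jr_jk_j},
&&f\in\HH,\label{eq:U-norm}\\
|U_kf|&\lesssim2^{-\sum_j\mu_jr_jk_j}\,G^{1/p(\mu)}\quad\text{a.e.},
&&f\in\WW,\label{eq:U-point}
\end{align}
where $G$ is the function from Lemma~\ref{lem:sobolev}.
\end{lemma}

\begin{proof}
Write $u=u(\mu)$ and $h=\delta_\nu f$. By the reproduction property,
$U_kh=0$ unless $\nu\ge k-\mathbf1$. For such $\nu$, we have
\[
|U_kh(x)|\lesssim2^{-|k|}\sum_y|h(y)|\,\Phi_k(x-y),
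\]
where $y$ runs over $\prod_j2^{-k_j-2}\Z$. Since
$h=V_{\nu+\mathbf1}h$, estimate \eqref{eq:local-sup} gives
$|h(y)|\lesssim2^{(|\nu|-|k|)/u}A_{k,u}h(z)$ for all $z\in R(y,k)$.
We average over $z$ and then use H\"older's inequality and
$\Phi_k*\Phi_k\lesssim\Phi_k$ to obtain
\[
|U_kh|\lesssim2^{(|\nu|-|k|)/u}(A_{k,u}h)*\Phi_k
\lesssim2^{(|\nu|-|k|)/u}A_{k,u}h.
\]
Therefore,
\begin{equation}\label{eq:aliasing}
|U_kf|\lesssim\sum_{\nu\ge k-\mathbf1}
2^{(|\nu|-|k|)/u}A_{k,u}(\delta_\nu f).
\end{equation}
If $f\in\HH$, then \eqref{eq:A}, \eqref{eq:blocks} and H\"older's
inequality give
\[
\|A_{k,u}(\delta_\nu f)\|_{p(\mu)}\lesssim2^{-\sum_j\mu_jr_j\nu_j}.
\]
If $f\in\WW$, then
$|\delta_\nu f|\lesssim\prod_j(2^{-r_j\nu_j}h_j)^{\mu_j}$ by
Lemma~\ref{lem:sobolev}, and H\"older's inequality gives
\[
A_{k,u}(\delta_\nu f)\lesssim
\prod_j\big(2^{-r_j\nu_j}A_{k,u_j}h_j\big)^{\mu_j}
\lesssim2^{-\sum_j\mu_jr_j\nu_j}\,G^{1/p(\mu)}.
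\]
In both cases, \eqref{eq:mu} allows us to sum the geometric series in
\eqref{eq:aliasing}.
\end{proof}

To optimize over $\mu$, we introduce
\[
\rho(k,t)=\max_j\Big(r_jk_j-\frac t{p_j}\Big)
-\min_j\Big(r_jk_j-\frac t{p_j}\Big),\qquad t\in\R.
\]
By the definition of $\mathcal M$,
\begin{equation}\label{eq:best-mu}
\max_{\mu\in\mathcal M}\Big(\sum_j\mu_jr_jk_j-\frac t{p(\mu)}\Big)
=r|k|-\frac tp+\eta\rho(k,t).
\end{equation}
The coordinates of $k-l(|k|,t)$ add up to zero. Hence
\eqref{eq:balance} shows that
$\rho(k,t)\asymp\max_j|k_j-l_j(|k|,t)|$. For each fixed $c>0$, it
follows that
\begin{equation}\label{eq:count}
\sum_{|k|=i}2^{-c\rho(k,t)}\lesssim1,
\qquad i\in\N_0,\quad t\in\R.
\end{equation}

\begin{proposition}\label{prop:linear}
For every $n\in\N$, there are linear sampling operators $S_n$ with
the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
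\item If $q\ne p$, then $S_n$ uses $O(2^n)$ nodes and
$\|f-S_nf\|_q\lesssim2^{-\alpha n}$ for $f\in\F$.
\item If $q=p$ and $J\ne\emptyset$, then $S_n$ uses $O(n2^n)$ nodes
and
\[
\|f-S_nf\|_p\lesssim
\begin{cases}
2^{-rn},&f\in\WW,\\
2^{-rn}n^{1/p},&f\in\HH.
\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho(k)$ denote $\rho(k,0)$ if $q<p$, $\rho(k,|k|)$ if $q>p$,
and $\min_{t\in\R}\rho(k,t)$ if $q=p$. Define
\[
S_n=\sum_{k\in\Gamma}U_k,\qquad
\Gamma=\Big\{k\in\N_0^d:|k|+\frac\eta{4r}\rho(k)\le n\Big\}.
\]
Up to a constant, the number of nodes is at most
\begin{equation}\label{eq:nodes}
\sum_{k\in\Gamma}2^{|k|}
\le2^n\sum_{i=0}^n2^{-(n-i)/2}\sum_{|k|=i}2^{-\eta\rho(k)/(8r)}.
\end{equation}
If $k\notin\Gamma$ and $\rho\ge\rho(k)$, then
$\eta\rho/2\ge2r(n-|k|)_+$. Since $0<\alpha\le r$, this implies
\begin{equation}\label{eq:outside}
\alpha|k|+\eta\rho\ge\alpha n+\alpha\big||k|-n\big|+\eta\rho/2.
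\end{equation}

\noindent\textit{(i)}
By \eqref{eq:count} and \eqref{eq:nodes}, there are $O(2^n)$ nodes.
For $q<p$, we have $\|U_kf\|_q\le\|U_kf\|_{p(\mu)}$. For $q>p$,
Nikol'skii's inequality gives
$\|U_kf\|_q\lesssim2^{|k|(1/p(\mu)-1/q)}\|U_kf\|_{p(\mu)}$. In both
cases, \eqref{eq:inclusions}, \eqref{eq:U-norm} and
\eqref{eq:best-mu} yield
\[
\|U_kf\|_q\lesssim2^{-\alpha|k|-\eta\rho(k)}.
\]
By \eqref{eq:outside} and \eqref{eq:count}, the sum of these bounds
over $k\notin\Gamma$ is $O(2^{-\alpha n})$.

\smallskip
\noindent\textit{(ii)}
Since $J\ne\emptyset$, we have $\rho(k,t)\ge c|t|-\rho(k,0)$. Thus
the minimum over $t$ is attained at a point with $|t|\lesssim|k|$.
The function $\rho(k,\cdot)$ is Lipschitz with constant $1$, so we
can sum \eqref{eq:count} over the integers $t$ with $|t|\lesssim i+1$
to get
\begin{equation}\label{eq:count-line}
\sum_{|k|=i}2^{-c\rho(k)}\lesssim i+1.
\end{equation}
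By \eqref{eq:nodes}, there are $O(n2^n)$ nodes.

Put $\zeta=\min\{r/2,\eta/4\}$ and
$\tau_k=\rho(k)+\big||k|-n\big|$. For $f\in\WW$, let $G$ be as
before. For $f\in\HH$, let
\[
G=1+\sum_{k\in\N_0^d}\sum_{\mu\in\mathcal M}2^{-\zeta\tau_k}
\Big(2^{\sum_j\mu_jr_jk_j}|U_kf|\Big)^{p(\mu)};
\]
then $\|G\|_1\lesssim n$ by \eqref{eq:U-norm} and
\eqref{eq:count-line}. In both cases, almost everywhere,
\[
|U_kf|\lesssim2^{\zeta\tau_k}2^{-\sum_j\mu_jr_jk_j}G^{1/p(\mu)},
\qquad k\in\N_0^d,\quad\mu\in\mathcal M.
\]
Fix a point $x$ at which these bounds hold and $G$ is finite, and put
$t=\log_2G(x)$. We apply \eqref{eq:best-mu} and then
\eqref{eq:outside} with $\alpha=r$ and $\rho=\rho(k,t)$. For
$k\notin\Gamma$, this gives
\[
|U_kf(x)|\lesssim2^{-rn}G(x)^{1/p}\,
2^{-\zeta(||k|-n|+\rho(k,t))}.
\]
By \eqref{eq:count}, we obtain
$|f(x)-S_nf(x)|\lesssim2^{-rn}G(x)^{1/p}$, and (ii) follows by
integration.
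\end{proof}

\section{Exact orders of the sampling numbers}\label{sec:main}

For a finite set $X\subset\Td$, let
\[
e(\F,X,L_q)=\inf_\Psi\sup_{f\in\F}\|f-\Psi(f|_X)\|_q,
\]
where $\Psi$ runs over all maps from $\mathbb C^X$ to $L_q(\Td)$. The
sampling number $g_N(\F,L_q)$ is the infimum of this quantity over
all sets of at most $N$ points. Restricting $\Psi$ to linear maps
defines $g_N^{\rm lin}(\F,L_q)$. Since $\F$ is convex and symmetric,
\begin{equation}\label{eq:radius}
\sup_{f\in\F,\ f|_X=0}\|f\|_q\le e(\F,X,L_q)
\le2\sup_{f\in\F,\ f|_X=0}\|f\|_q.
\end{equation}
Indeed, $f$ and $-f$ have the same data if $f|_X=0$, and the upper
bound holds for any map that returns an element of $\F$ with the
given data.

\begin{theorem}\label{thm:main}
Let $\F=\BB$ with $1\le p_j,\theta_j\le\infty$, or $\F=\WW$ with
$1<p_j\le\infty$. Let $r>1/p$ and $1\le q\le\infty$, and let $\gamma$
be given by \eqref{eq:gamma}. Then
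\[
g_N(\F,L_q)\asymp
\begin{cases}
N^{-r+(1/p-1/q)_+},&q\ne p,\\[1mm]
N^{-r}(\log N)^\gamma,&q=p.
\end{cases}
\]
This order is attained by any sequence of $N$-point sets with
dispersion $O(1/N)$.
\end{theorem}

\begin{proof}
The upper bounds follow from \eqref{eq:net},
Proposition~\ref{prop:vanishing} and \eqref{eq:radius}.

For the lower bounds, let $X$ have at most $N$ points, and choose $n$
with $2N\le2^n<4N$. We apply Lemma~\ref{lem:bumps} with $\psi\ge0$
and $|k(t)|=n$. At least $2^{n-1}$ boxes of $\mathcal D_{k(t)}$
contain no node. For $t\in S$, let $f_t$ be the sum of $\psi_R$ over
$2^{n-t}$ of these boxes. Then $f_t$ vanishes on $X$ and
$\|f_t\|_q\asymp2^{-t/q}$. The function \eqref{eq:test} satisfies
\[
\|f\|_q\asymp2^{-rn}\quad\text{if }S=\{1\},
\qquad
\|f\|_q\asymp2^{-(\kappa+1/q)n}\quad\text{if }S=\{n\}.
\]
By \eqref{eq:radius}, this proves $g_N(\F,L_q)\gtrsim N^{-\alpha}$
for all $q$. If $q=p$ and $\gamma>0$, then $p<\infty$, and we take
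$S=\{1,\ldots,n\}$. The functions $f_t$ are non-negative, so that
\[
\|f\|_p\ge2^{-rn}n^{-1/\bar\theta}
\Big(\sum_{t=1}^n2^t\|f_t\|_p^p\Big)^{1/p}
\asymp2^{-rn}n^\gamma.
\qedhere
\]
\end{proof}

\subsection{Comparison with linear methods and product grids}

If $J=\emptyset$, the linear sampling numbers are given by
\eqref{eq:classical}. For different metrics, the critical exponent
separates linear from nonlinear recovery.

\begin{theorem}\label{thm:linear}
Under the assumptions of Theorem~\ref{thm:main}, the following
statements hold.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item If $q\ne p$, then
$g_N^{\rm lin}(\F,L_q)\asymp N^{-r+(1/p-1/q)_+}$.
\item If $p\le2$ and the $p_j$ are not all equal, then
\[
g_N^{\rm lin}(\F,L_p)\gtrsim N^{-r}(\log N)^{r+\gamma}
\asymp(\log N)^r\,g_N(\F,L_p).
\]
\item The lower bound in {\rm(ii)} is the exact order for $\F=\WW$.
It is also the exact order for $\F=\HH$ if $p_j\ne p$ for all $j$.
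\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:linear}(i) and
Theorem~\ref{thm:main}. The range of a linear method with $N$ nodes
has dimension at most $N$, so (ii) is a consequence of
Proposition~\ref{prop:subspace}. For (iii), we apply
Proposition~\ref{prop:linear}(ii) with $2^n\asymp N/\log N$ and note
that $\gamma=0$ and $\gamma=1/p$ in the two respective cases.
\end{proof}

Finally, let $g_N^{\rm grid}(\F,L_q)$ be the infimum of $e(\F,X,L_q)$
over all product sets $X=X_1\times\cdots\times X_d$ with at most $N$
points. The sets $X_j$ need not be equidistant, and the
reconstruction may be nonlinear.

\begin{theorem}\label{thm:grid}
Under the assumptions of Theorem~\ref{thm:main}, put
\[
r_j^*=r_j\min\Big\{1,\frac{r-1/p+1/q}{r-1/p+1/p_j}\Big\},
\qquad
\frac1{r^*}=\sum_{j=1}^d\frac1{r_j^*}.
\]
Then
\[
g_N^{\rm grid}(\F,L_q)\asymp N^{-r^*}.
\]
Moreover, $r^*<r-(1/p-1/q)_+$ if and only if
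$\min_jp_j<q<\max_jp_j$.
\end{theorem}

\begin{proof}
Note that $r_j^*=\min\{r_j,(\kappa+1/q)/\sigma_j\}$.

Let $X_j$ have $N_j\ge1$ points, where $N_1\cdots N_d\le N$, and fix
$j$. Choose $k$ with $2N_j\le2^k<4N_j$, and let $f$ be the
periodization of $2^{-r_jk}\sum_\nu\psi(2^kx_j-\nu)$, where the sum
runs over the intervals $2^{-k}[\nu,\nu+1)\subset[0,1)$ that do not
meet $X_j$. This function of $x_j$ alone belongs to
$CB^{\mathbf r}_{\mathbf p,\mathbf1}$, vanishes on $X$, and has norm
$\|f\|_q\asymp N_j^{-r_j}$.

Next, let $n$ be the least integer with $2^{n\sigma_j}\ge2N_j$, and
let $k(n)$ be obtained by rounding up the coordinates of $n\sigma$.
Some box $R\in\mathcal D_{k(n)}$ does not meet $X$. By
Lemma~\ref{lem:bumps} with $S=\{n\}$, the function
$2^{-\kappa n}\psi_R$ belongs to $C\F$. Its $L_q$-norm is of order
$N_j^{-(\kappa+1/q)/\sigma_j}$. The two examples and
\eqref{eq:radius} give
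\[
e(\F,X,L_q)\gtrsim\max_jN_j^{-r_j^*}
\ge\prod_j\big(N_j^{-r_j^*}\big)^{r^*/r_j^*}\ge N^{-r^*}.
\]

For the upper bound, let $l_j=r^*n/r_j^*$, so that $|l|=n$. The
equidistant grid with $\lceil2^{l_j}/\varepsilon_0\rceil$ points in
the $j$th direction has at most $N$ points for a suitable $n$ with
$2^n\asymp N$. Every vector between $0$ and $l$ is admissible for
this grid. Put $t=r^*n/(\kappa+1/q)$; then $t\sigma\le l$. If
$f\in\F$ vanishes on the grid, we apply Lemma~\ref{lem:norming} with
both $t\sigma$ and $l$. As in \eqref{eq:sup}, the first choice gives
$\|f\|_\infty\lesssim2^{-\kappa t}$, and hence
\[
|f|\lesssim\sum_{j=1}^d\min\{F_{j,l},2^{-\kappa t}\}.
\]
If $p_j\ge q$, then $r_j^*=r_j$ and
$\|F_{j,l}\|_q\lesssim2^{-r_jl_j}=2^{-r^*n}$. If $p_j<q$, then
$l_j=t\sigma_j$, and the $L_q$-norm of the $j$th term is at most
\[
\|F_{j,l}\|_{p_j}^{p_j/q}\,2^{-\kappa t(1-p_j/q)}
\lesssim2^{-(\kappa+1/q)t}=2^{-r^*n}.
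\]
By \eqref{eq:radius}, this proves the upper bound.

It remains to observe that
\[
\frac1{r^*}=\sum_{j=1}^d
\max\Big\{\frac1{r_j},\frac{\sigma_j}{\kappa+1/q}\Big\}
\ge\max\Big\{\frac1r,\frac1{\kappa+1/q}\Big\}=\frac1\alpha.
\]
Equality holds precisely when the same entry is maximal in all $d$
terms, that is, when $q\le\min_jp_j$ or $q\ge\max_jp_j$.
\end{proof}

\begin{remark}\label{rem:open}
Theorems~\ref{thm:main} and~\ref{thm:grid} cover all parameters with
$r>1/p$. For linear methods with $q=p$ and $J\ne\emptyset$, we have
obtained the exact order only in the cases listed in
Theorem~\ref{thm:linear}{\rm(iii)}. In particular, for $p>2$ our
results give
\[
N^{-r}\lesssim g_N^{\rm lin}(\WW,L_p)\lesssim N^{-r}(\log N)^r,
\]
and we do not know the correct logarithmic factor.
\end{remark}

\end{document}
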